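\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\MOM}{\mathrm{MOM}_K}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\Var}{Var}

\title{Sub-Gaussian barycenters by median-of-means\\ in every space of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the barycenter of a distribution on a Hadamard space from $N$ observations, under a second moment assumption, when an adversary has replaced $|\cO|$ of them. We prove that a minmax median-of-means estimator has, with probability $1-\delta$, error at most
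\[
C\Big(\sqrt{V/N}+\sqrt{\lambda(\log(1/\delta)+|\cO|)/N}\Big).
\]
Here $V$ is the total variance, $\lambda$ is the largest variance in one direction and $C$ is an absolute constant. This is the optimal Euclidean rate. In curved spaces it was known under a lower bound on the curvature, which excludes trees, spaces of phylogenetic trees and every other space where geodesics branch.

We show that the two usual routes to such bounds fail in branching spaces: barycenters of blocks can be biased, and the centered empirical process need not be small. Our proof runs an online learner through the blocks and undoes its updates whenever it gains too much. It also covers uniformly convex metric spaces, strongly convex losses, infinite variance and martingale dependence.
\end{abstract}

\section{Introduction}
Phylogenetic trees, hyperbolic embeddings and covariance matrices are often compared through a non-Euclidean distance. Their standard metrics make them complete geodesic spaces of non-positive curvature, called \emph{Hadamard spaces} \cite{BH,BHV}. In such a space, a random point $X$ with a finite second moment has a unique \emph{barycenter}, or Fr\'echet mean \cite{Stu},
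\[
m=\argmin_y \E\, d^2(X,y).
\]
Data of this kind are frequently produced by another algorithm, and some of them may be grossly wrong. We ask how well $m$ can be estimated from a sample that is heavy-tailed and partly corrupted.

\subsection{The Euclidean benchmark}
Let $X$ be a random vector with covariance $\Sigma$, and put $V=\mathrm{Tr}(\Sigma)$ and $\lambda=\|\Sigma\|_{\rm op}$. Suppose that the observations indexed by a set $\cO$ have been replaced. The optimal error at confidence $1-\delta$ is of order
\begin{equation}\label{eq:rate}
\sqrt{\frac VN}+\sqrt{\frac{\lambda(\log(1/\delta)+|\cO|)}{N}} .
\end{equation}
The upper bound is due to Lugosi and Mendelson \cite{LM} for clean data; see \cite{Hop,DL} for efficient algorithms and outliers. It is called \emph{sub-Gaussian} because the confidence level multiplies $\lambda$ only, as it does for Gaussian data. The ratio $V/\lambda$ can be as large as the dimension.

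Both parameters make sense in a Hadamard space. With $\angle_m$ the Alexandrov angle at $m$, they are
\begin{equation}\label{eq:Vlambda}
V=\E\, d^2(m,X),\qquad \lambda=\sup_{y\ne m}\Var\big(d(m,X)\cos\angle_m(X,y)\big)\le V .
\end{equation}

\subsection{Robust barycenters: state of the art}
\subsubsection{Arbitrary Hadamard spaces}
Sturm's inductive mean has mean squared error at most $V/N$ \cite{Stu}. Concentration inequalities for light-tailed data are proved in \cite{BS,Esc}.

For heavy tails, one can estimate $m$ on each of $K$ blocks and take a metric median of the results \cite{NY,Min,HS,KPB}. This gives an error of order $\sqrt{VK/N}$ with $K\asymp\log(1/\delta)+|\cO|$. It exceeds \eqref{eq:rate} by a factor of order $\min(K,V/\lambda)^{1/2}$. Yun and Park \cite{YP} study median-of-means tournaments under entropy conditions. In their bounds too, the confidence level multiplies the total variance.

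\subsubsection{Curvature bounded from below}
The closest work is that of Bartl, Lugosi, Oliveira and Rico \cite{BLOR}. They use trimmed means to obtain bounds of the form \eqref{eq:rate} for contaminated data in metric spaces. Their applications are to uniformly convex Banach spaces and to spaces with curvature bounded from below. In the latter, the directions from $m$ to the data lie in a Hilbert space \cite{LPRS}, so the linear theory can be used.

A lower curvature bound forbids branching geodesics. It therefore excludes the space of phylogenetic trees, as well as branching trees, buildings and cube complexes. To our knowledge, whether \eqref{eq:rate} can be achieved in every Hadamard space has remained open.

\subsubsection{Two obstacles}
Appendix~\ref{sec:opt} shows that neither approach extends. In a product of trees, the whole convex hull of the block barycenters can be at distance of order $\sqrt{VK/N}$ from $m$. In a two-dimensional complex with $V=1$, the centered empirical process can be of order one on every block, however large $N$ is.

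\subsection{Contributions}
\subsubsection{The optimal rate in every Hadamard space}
Corollary~\ref{cor:bar} gives \eqref{eq:rate} with an absolute constant. It needs no bound on dimension, entropy or diameter, and no lower bound on curvature.

It follows from Theorem~\ref{thm:main}, which treats strongly convex losses on uniformly convex spaces, moments of order $p\in(1,2]$ and dependent data. Theorem~\ref{thm:finite} attains the same rate from $2^K$ ordinary barycenters. Theorem~\ref{thm:convex} gives sub-Gaussian excess risk for losses that are only convex. We do not give an algorithm whose running time is polynomial in $K$.

\subsubsection{The estimator and its analysis}
We use the principle of Lecu\'e and Lerasle \cite{LL}, who developed it for least-squares regression. They write the target as the solution of a minmax problem for \emph{differences} of losses, as in \cite{AC}, and estimate each expected difference by a median-of-means (MOM). This removes the first obstacle: the mean of a loss difference over a block is unbiased, whatever the geometry. We also borrow their homogeneity argument and their adaptive choice of $K$.

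The new step deals with the second obstacle. Suppose that some point $z$ does markedly better than $m$ on every block of a set $J$. An online learner run through these blocks would do almost as well as $z$. But its gain on a block is dominated by a martingale with directional variance, so that gain is rarely large.

With heavy tails, a few blocks could still account for the whole gain. We prevent this by undoing the learner's updates after each block on which it gained too much. Then $z$ can exist only if most blocks of $J$ were undone. This is unlikely enough for a union bound over sets of blocks, and no union bound over points is needed.

Deriving tail bounds from regret inequalities is a known technique \cite{RS}, and the learner is the classical follow-the-regularized-leader \cite{SS}. Regret minimization was used in \cite{HLZ} to compute Euclidean robust means. Here the learner appears only in the proof.

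\medskip
Section~\ref{sec:setting} defines the estimator. Section~\ref{sec:main} states the main results and Section~\ref{sec:proofs} proves them. The appendices contain the finite procedure, examples, the case of convex losses and the lower bounds.

\section{Setting}\label{sec:setting}
Let $(M,d)$ be a complete separable geodesic space. A function $f$ is \emph{$\alpha$-convex} if, along every constant-speed geodesic $(x_t)_{t\in[0,1]}$,
\begin{equation}\label{eq:conv}
f(x_t)\le(1-t)f(x_0)+tf(x_1)-\frac\alpha2t(1-t)d^2(x_0,x_1).
\end{equation}
Throughout, there is $\kappa\in(0,1]$ such that $\frac12d^2(z,\cdot)$ is $\kappa$-convex for every $z\in M$. Hadamard spaces are the case $\kappa=1$. Geodesics are unique and the closed balls $B(x,\rho)$ are convex.

For $\alpha>0$, a continuous $\alpha$-convex function on a nonempty closed convex set has a unique minimizer $y$, and
\begin{equation}\label{eq:growth}
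f(z)\ge f(y)+\frac\alpha2d^2(y,z)\qquad\text{for all $z$ in the set.}
\end{equation}
Indeed, continuity at one point and \eqref{eq:conv} bound $f$ from below. Taking $t=1/2$ shows that minimizing sequences are Cauchy, and letting $t\to0$ gives \eqref{eq:growth}.

The data take values in a standard Borel space. The loss $\ell_y(\xi)$ is measurable in the datum $\xi$ and continuous in $y\in M$. For barycenters, $\xi\in M$ and $\ell_y(\xi)=\frac12d^2(y,\xi)$. We write $Pg=\int g\,dP$ and $[K]=\{1,\dots,K\}$. The letter $C$ denotes absolute constants.

\subsection{Minimaximization}
A minimizer $m$ of the risk under $P$ satisfies
\begin{equation}\label{eq:minmax}
m\in\argmin_{x\in M}\ \sup_{y\in M}P(\ell_x-\ell_y).
\end{equation}
Only expectations of real random variables appear in this formula.

\subsection{MOM estimator}
Let $K\le N$ be odd and put $n=\lfloor N/K\rfloor\ge N/(2K)$. The blocks are $B_k=\{(k-1)n+1,\dots,kn\}$ for $k\in[K]$. Let $P_{B_k}g$ be the average of $g$ over the observations in $B_k$. Then $\MOM(g)$ is the median of $P_{B_1}g,\dots,P_{B_K}g$. Since $K$ is odd, $\MOM(-g)=-\MOM(g)$.

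\subsection{Minimaximization of MOM tests}
\begin{Definition}\label{def:est}
Let $\cC_K(x)=\sup_{y\in M}\MOM(\ell_x-\ell_y)$. A \textbf{minmax MOM estimator} with tolerance $\varepsilon\ge0$ is any point $\hat m_K$ such that $\cC_K(\hat m_K)\le\inf_M\cC_K+\varepsilon$.
\end{Definition}
The tolerance can be arbitrarily small. It is there because the infimum might not be attained.

\section{Assumptions and main results}\label{sec:main}
Clean data $\xi_1,\dots,\xi_N$ are drawn first. Let $P_i$ be the conditional law of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$, so that $P_i=P$ for an i.i.d.\ sample. An adversary then sees all the clean data, chooses $\cO\subset[N]$ and replaces $(\xi_i)_{i\in\cO}$ by arbitrary data. The statistician observes only the result.

\subsection{Assumptions}
Fix $m\in M$, $p\in(1,2]$ and positive numbers $\alpha,\rho_0,L,\sigma$. Conditions on the $P_i$ hold almost surely, for all $i$ and $y$ at once.

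\begin{Assumption}\label{ass:conv}
For every $\xi$, the function $y\mapsto\ell_y(\xi)$ is $\alpha$-convex.
\end{Assumption}

\begin{Assumption}\label{ass:total}
For every $\xi$, the function $y\mapsto\ell_y(\xi)$ is $\Lambda(\xi)$-Lipschitz on $B(m,\rho_0)$, where $P_i\Lambda^p\le L^p$. Moreover, $P_i(\ell_y-\ell_m)\ge0$ for $y\in B(m,\rho_0)$.
\end{Assumption}

For $y\ne m$, let $(y_t)$ be the geodesic from $m$ to $y$. The rate of descent towards $y$ is
\[
h_y(\xi)=\lim_{t\downarrow0}\frac{\ell_m(\xi)-\ell_{y_t}(\xi)}{t\,d(m,y)},
\]
and we put $h_m=0$. By convexity, the quotient is non-increasing in $t$. For small $t$ its absolute value is at most $\Lambda(\xi)$. So the limit exists and, by dominated convergence,
\begin{equation}\label{eq:slope}
\ell_m-\ell_y\le d(m,y)\,h_y,\qquad P_ih_y\le0 .
\end{equation}

\begin{Assumption}\label{ass:dir}
For every $y\in M$, $P_i|h_y-P_ih_y|^p\le\sigma^p$.
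\end{Assumption}

For barycenters in a Hadamard space, the first variation formula \cite[Chapter~II.3]{BH} gives $h_y(X)=d(m,X)\cos\angle_m(X,y)$. For i.i.d.\ data and $p=2$, Assumption~\ref{ass:dir} then holds with $\sigma^2=\lambda$.

\subsection{Rate of convergence}
The error is measured by
\begin{equation}\label{eq:rK}
r_K=\frac An\Big(\sigma+\frac{2L}{\sqrt{\kappa K}}\Big),\qquad\text{where }A=(512n)^{1/p}.
\end{equation}
The space enters this quantity only through $\kappa$. For $p=2$,
\begin{equation}\label{eq:rK2}
r_K\le32\Big(\sigma\sqrt{\frac KN}+\frac{2L}{\sqrt{\kappa N}}\Big).
\end{equation}

\subsection{Main results}
\begin{Theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:conv}, \ref{ass:total} and~\ref{ass:dir} hold. Let $K\le N$ be odd and suppose that $|\cO|\le K/4$. With probability at least $1-3e^{-K/16}$, every minmax MOM estimator satisfies
\[
d(\hat m_K,m)\le\frac{68\,r_K}{\alpha}+2\sqrt{\frac\varepsilon\alpha}.
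\]
\end{Theorem}

\begin{Corollary}\label{cor:bar}
Let the clean data be i.i.d.\ in a separable Hadamard space, with barycenter $m$. Let $V$ and $\lambda$ be positive upper bounds on the quantities in \eqref{eq:Vlambda}. Suppose that $|\cO|\le o$ and let $\delta\in(0,1/2]$. Let $K$ be the least odd integer not below $\max(16\log(3/\delta),4o)$, and suppose that $K\le N$. With probability at least $1-\delta$,
\[
d(\hat m_K,m)\le C\Big(\sqrt{\frac VN}+\sqrt{\frac{\lambda(\log(1/\delta)+o)}N}\Big)+2\sqrt\varepsilon .
\]
\end{Corollary}

\begin{Remark}[breakdown number]
The choice of $K$ uses neither $V$ nor $\lambda$. The rate $\sqrt{V/N}$ survives a number of outliers of order $V/\lambda$. In the terminology of \cite{LL}, this bounds the breakdown number from below.
\end{Remark}

\begin{Remark}[infinite variance]
For $\kappa=1$ and $K\ge L^2/\sigma^2$, we have $r_K\le C\sigma(K/N)^{1-1/p}$. Taking $K\asymp L^2/\sigma^2+\log(1/\delta)$ gives the dependence on $L$, $\sigma$ and $\delta$ found in \cite{Zh} for Euclidean convex optimization.
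\end{Remark}

\subsubsection{Adaptive choice of $K$}
If $\alpha$ and the numbers $r_K$ are known, Lepski's method removes the need to know $\delta$ and $|\cO|$. Put
\[
\hat R_K=\{x\in M:\ \cC_K(x)\le576\,r_K^2/\alpha\}.
\]
Let $\hat K$ be the least odd $K\le N$ for which the sets $\hat R_{K'}$, with $K'$ odd in $[K,N]$, have a common point. Let $\hat m$ be such a point, or an arbitrary point if there is no such $K$.

\begin{Theorem}\label{thm:lepski}
Suppose that Assumptions~\ref{ass:conv}, \ref{ass:total} and~\ref{ass:dir} hold. For every odd $K\le N$ such that $|\cO|\le K/4$, with probability at least $1-26e^{-K/16}$, we have $d(\hat m,m)\le68\,r_K/\alpha$.
\end{Theorem}

\section{Proofs}\label{sec:proofs}
\subsection{Bounding the gains on most blocks}\label{sec:key}
This subsection concerns the clean data only. It uses Assumptions~\ref{ass:total} and~\ref{ass:dir} and convexity of the losses, but not strong convexity.

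Fix $\rho\in(0,\rho_0]$ and let $B=B(m,\rho)$. For $z\in B$, put
\[
f_i(z)=\ell_z(\xi_i)-\ell_m(\xi_i),\qquad \gamma_k(z)=-\frac1n\sum_{i\in B_k}f_i(z).
\]
Thus $\gamma_k(z)$ is the \emph{gain} of $z$ over $m$ on block $k$. Call block $k$ \emph{light} if $\sum_{i\in B_k}\Lambda(\xi_i)^2\le L^2A^2$.

\begin{Definition}\label{def:scan}
Let $J\subset[K]$ have $j\ge1$ elements, and put
\[
\tau_j=\rho\sigma A\Big(\frac Kj\Big)^{4/(3p)},\qquad \eta_j=\frac{2\rho\sqrt\kappa}{LA\sqrt j}.
\]
The \textbf{scan} of $J$ maintains a function $\Phi$ on $B$, initially $d^2(m,\cdot)/(2\eta_j)$. It visits the blocks $k\in J$ in increasing order and does the following.
\begin{enumerate}
\item For each $i\in B_k$ in increasing order, it sets $y_i=\argmin_B\Phi$ and then replaces $\Phi$ by $\Phi+f_i$.
\item If $-\sum_{i\in B_k}f_i(y_i)>\tau_j$, it \textbf{rejects} the block and restores $\Phi$ to what it was before the block. Otherwise it \textbf{accepts} the block.
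\end{enumerate}
The scan \textbf{fails} if it rejects at least $3j/4$ blocks.
\end{Definition}

The first lemma is deterministic.

\begin{Lemma}\label{lem:det}
If all blocks of $J$ are light and the scan of $J$ does not fail, then
\begin{equation}\label{eq:key}
\min_{k\in J}\gamma_k(z)\le\rho\, r_K\Big(\frac K{|J|}\Big)^{4/(3p)}\qquad\text{for all }z\in B .
\end{equation}
\end{Lemma}
\begin{proof}
Let $\Phi$ be the function held just before step $i$. It is $(\kappa/\eta_j)$-convex. By \eqref{eq:growth}, for every $z\in B$,
\begin{align*}
\Phi(z)+f_i(z)&\ge\Phi(y_i)+f_i(y_i)+\frac{\kappa}{2\eta_j}d^2(y_i,z)-\Lambda(\xi_i)\,d(y_i,z)\\
&\ge\min_B\Phi+f_i(y_i)-\frac{\eta_j\Lambda(\xi_i)^2}{2\kappa}.
\end{align*}
So an accepted light block lowers $\min_B\Phi$ by at most $\tau_j+\eta_jL^2A^2/(2\kappa)$. A rejected block leaves $\Phi$ unchanged, and initially $\min_B\Phi=0$.

Let $J'$ be the set of accepted blocks. Evaluating the final function at $z\in B$ gives
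\[
\frac{\rho^2}{2\eta_j}-n\sum_{k\in J'}\gamma_k(z)\ge-|J'|\Big(\tau_j+\frac{\eta_jL^2A^2}{2\kappa}\Big).
\]
Since $|J'|>j/4$, it follows that
\[
n\min_{k\in J}\gamma_k(z)\le\tau_j+\frac{\eta_jL^2A^2}{2\kappa}+\frac{2\rho^2}{\eta_j\,j}
=\rho A\Big[\sigma\Big(\frac Kj\Big)^{4/(3p)}+\frac{2L}{\sqrt{\kappa K}}\Big(\frac Kj\Big)^{1/2}\Big].
\]
This implies \eqref{eq:key}, because $4/(3p)\ge1/2$.
\end{proof}

The second lemma shows that scans rarely fail. Only the directional moment enters.

\begin{Lemma}\label{lem:prob}
Let $\mathcal F$ be a fixed family of disjoint nonempty subsets of $[K]$. Then
\[
\bP(\text{the scan of every }J\in\mathcal F\text{ fails})\le\prod_{J\in\mathcal F}\Big(\frac{|J|}{32K}\Big)^{|J|}.
\]
\end{Lemma}
\begin{proof}
Consider a block $k$ in the scan of a set of size $j$. For $i\in B_k$, the point $y_i$ is a function of $\xi_1,\dots,\xi_{i-1}$. By \eqref{eq:slope},
\[
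-f_i(y_i)\le Z_i:=d(m,y_i)\big(h_{y_i}(\xi_i)-P_ih_{y_i}\big).
\]
The $Z_i$ are martingale differences whose conditional $p$-th absolute moments are at most $(\rho\sigma)^p$.

The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum Z_i|^p\le2\sum\E|Z_i|^p$ for martingale differences and $1\le p\le2$. Apply it conditionally on the data preceding $B_k$. By Markov's inequality, the block is rejected with conditional probability at most
\[
\frac{2n(\rho\sigma)^p}{\tau_j^p}=2^{-8}\Big(\frac jK\Big)^{4/3}=:q_j .
\]

For each $J\in\mathcal F$, prescribe a subset of at least $3|J|/4$ of its blocks. Each prescribed block belongs to one scan of the family, and its rejection is determined by the data up to the end of that block. Conditioning block by block, all the prescribed blocks are rejected with probability at most $\prod_Jq_{|J|}^{3|J|/4}$. There are at most $\prod_J2^{|J|}$ prescriptions, and $2^jq_j^{3j/4}=(j/(32K))^j$.
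\end{proof}

The next lemma replaces the bound on the multiplier process in \cite{LL}.

\begin{Lemma}\label{lem:key}
There is an event $\Omega(K)$, of probability at least $1-3e^{-K/16}$, on which some set $G\subset[K]$ with $|G|>7K/8$ has the following property: \eqref{eq:key} holds for every nonempty $J\subset G$.
\end{Lemma}
\begin{proof}
Let $H$ be the number of blocks that are not light. We have $(\sum\Lambda(\xi_i)^2)^{p/2}\le\sum\Lambda(\xi_i)^p$. By Markov's inequality, each block fails to be light with conditional probability at most $n/A^p=1/512$. Hence
\[
\E e^{2H}\le\Big(1+\frac{e^2-1}{512}\Big)^K\le e^{K/16},\qquad\text{so}\qquad \bP(H\ge K/16)\le e^{-K/16}.
\]

Let $\mathcal E$ be the event that some family of disjoint nonempty sets, of total size at least $K/16$, has only failing scans. Any family of that total size satisfies $1\le e^{-K/16}\prod_Je^{|J|}$. Multiply the bound of Lemma~\ref{lem:prob} by this factor and sum over families. Using $\binom Kj\le(eK/j)^j$, we get
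\[
\bP(\mathcal E)\le e^{-K/16}\prod_{\emptyset\ne J\subset[K]}\Big[1+\Big(\frac{e|J|}{32K}\Big)^{|J|}\Big]
\le e^{-K/16}\exp\Big(\sum_{j\ge1}\Big(\frac{e^2}{32}\Big)^j\Big)\le2e^{-K/16}.
\]

Let $\Omega(K)=\{H<K/16\}\setminus\mathcal E$. Start from the set of light blocks. As long as the current set has a nonempty subset whose scan fails, delete such a subset. The deleted sets are disjoint, so on $\Omega(K)$ they contain fewer than $K/16$ blocks in total. The remaining set $G$ has more than $7K/8$ elements, and Lemma~\ref{lem:det} applies to all its nonempty subsets.
\end{proof}

\begin{Lemma}\label{lem:majority}
Suppose that $|\cO|\le K/4$. On $\Omega(K)$, for every $z\in B$, more than $K/2$ blocks contain no outlier and satisfy $\gamma_k(z)\le16\rho\,r_K$.
\end{Lemma}
\begin{proof}
Let $J=\{k\in G:\gamma_k(z)>16\rho\,r_K\}$. If $|J|\ge K/8$, then $(K/|J|)^{4/(3p)}\le8^{4/3}=16$, contradicting \eqref{eq:key}. So $|J|<K/8$. At most $K/4$ blocks contain an outlier, and $7/8-1/8-1/4=1/2$.
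\end{proof}

\subsection{Bounding the empirical criterion $\cC_K(m)$}
From now on, take $\rho=\min(\rho_0,r_K/\alpha)$. A homogeneity argument extends the control from $B$ to the whole space.

\begin{Lemma}\label{lem:hom}
Let $f$ be $\alpha$-convex and let $r\ge r_K$. Let $y\in M$ and $s=d(m,y)$. Let $z$ be the point at distance $\min(s,\rho)$ from $m$ on the geodesic to $y$. If $f(m)-f(z)\le\rho r$, then
\[
f(y)-f(m)\ge\frac{\alpha s^2}4-\frac{9r^2}{4\alpha}.
\]
\end{Lemma}
\begin{proof}
Note that $\rho\le r/\alpha$. If $s\le\rho$, the left side is at least $-r^2/\alpha$ and the right side is at most $-2r^2/\alpha$. If $s>\rho$, then \eqref{eq:conv} with $t=\rho/s$ gives
\[
f(y)-f(m)\ge\frac s\rho\big(f(z)-f(m)\big)+\frac\alpha2s(s-\rho)\ge\frac{\alpha s^2}2-\frac{3rs}2 .
\]
Finally, $3rs/2\le\alpha s^2/4+9r^2/(4\alpha)$.
\end{proof}

\begin{Lemma}\label{lem:crit}
Suppose that $|\cO|\le K/4$. On $\Omega(K)$,
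\begin{equation}\label{eq:test}
\MOM(\ell_y-\ell_m)\ge\frac\alpha4d^2(m,y)-\frac{576\,r_K^2}\alpha\qquad\text{for all }y\in M .
\end{equation}
In particular, $\cC_K(m)\le576\,r_K^2/\alpha$.
\end{Lemma}
\begin{proof}
Given $y$, let $z\in B$ be as in Lemma~\ref{lem:hom}. On each block provided by Lemma~\ref{lem:majority}, apply Lemma~\ref{lem:hom} to $f(x)=P_{B_k}\ell_x$ with $r=16r_K$. These blocks form a majority, which proves \eqref{eq:test}. The last claim follows from $\MOM(\ell_m-\ell_y)=-\MOM(\ell_y-\ell_m)$.
\end{proof}

\subsection{From the criterion to the estimation error}
\begin{Lemma}\label{lem:concl}
Suppose that $|\cO|\le K/4$. On $\Omega(K)$, every $x$ with $\cC_K(x)\le576\,r_K^2/\alpha+\varepsilon$ satisfies $d(x,m)\le68\,r_K/\alpha+2\sqrt{\varepsilon/\alpha}$.
\end{Lemma}
\begin{proof}
Since $\cC_K(x)\ge\MOM(\ell_x-\ell_m)$, inequality \eqref{eq:test} gives $d^2(x,m)\le4608\,r_K^2/\alpha^2+4\varepsilon/\alpha$. We conclude with $4608\le68^2$.
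\end{proof}

\subsection{End of the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:bar}}
By definition, $\cC_K(\hat m_K)\le\cC_K(m)+\varepsilon$. Lemmas~\ref{lem:crit} and~\ref{lem:concl} therefore prove Theorem~\ref{thm:main}.

For the corollary, take $p=2$ and $\kappa=\alpha=1$. On $B(m,\rho_0)$, the loss $\frac12d^2(\cdot,X)$ is Lipschitz with constant $d(m,X)+\rho_0$. With $\rho_0=\sqrt V$, the assumptions hold for $L=2\sqrt V$ and $\sigma=\sqrt\lambda$. Now use \eqref{eq:rK2} and $K\le C(\log(1/\delta)+o)$. \qed

\subsection{Proof of Theorem~\ref{thm:lepski}}
The events $\Omega(K')$, for odd $K'\in[K,N]$, all hold except with probability at most
\[
\frac{3e^{-K/16}}{1-e^{-1/8}}\le26e^{-K/16}.
\]
When they hold, Lemma~\ref{lem:crit} puts $m$ in each of the sets $\hat R_{K'}$. Hence $\hat K\le K$ and $\hat m\in\hat R_K$. Apply Lemma~\ref{lem:concl} with $\varepsilon=0$. \qed

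\appendix
\section{A finite procedure}
Definition~\ref{def:est} involves a non-convex problem over $M$. The set $G$ of Lemma~\ref{lem:key} does not depend on $z$, and this lets us use finitely many convex problems instead. The selection rule follows the resilience criterion of Steinhardt, Charikar and Valiant \cite{SCV}.

For nonempty $J\subset[K]$, let $b_J$ minimize $y\mapsto\sum_{k\in J}P_{B_k}\ell_y$. For the squared distance, $b_J$ is the empirical barycenter of a union of blocks. For $S\subset[K]$ with $|S|\ge3K/4$, put
\[
\Delta(S)=\max\{d(b_S,b_J):\ J\subset S,\ |J|\ge K/2\}.
\]
Let $\hat S$ minimize $\Delta$.

\begin{Theorem}\label{thm:finite}
In the setting of Theorem~\ref{thm:main}, suppose that $p=2$ and $|\cO|\le K/8$. With probability at least $1-3e^{-K/16}$, we have $d(b_{\hat S},m)\le45\,r_K/\alpha$.
\end{Theorem}
\begin{proof}
Work on $\Omega(K)$. Let $G'$ be the set of blocks of $G$ that contain no outlier, so that $|G'|\ge3K/4$.

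Let $J\subset G'$ have at least $K/2$ elements, and let $z\in B$. Apply \eqref{eq:key} to the $j$ blocks of $J$ with the largest gains. The $j$-th largest gain is then at most $\rho\,r_K(K/j)^{2/3}$. Summing over $j$,
\[
\frac1{|J|}\sum_{k\in J}\gamma_k(z)\le3\rho\,r_K\Big(\frac K{|J|}\Big)^{2/3}\le5\rho\,r_K .
\]
Apply Lemma~\ref{lem:hom} to $f(x)=|J|^{-1}\sum_{k\in J}P_{B_k}\ell_x$, with $y=b_J$ and $r=5r_K$. Since $f(b_J)\le f(m)$, we get $d(b_J,m)\le15\,r_K/\alpha$.

Consequently $\Delta(\hat S)\le\Delta(G')\le30\,r_K/\alpha$. The set $J=\hat S\cap G'$ has at least $K/2$ elements, so $d(b_{\hat S},m)\le\Delta(\hat S)+d(b_J,m)\le45\,r_K/\alpha$.
\end{proof}

The procedure needs at most $2^K$ minimizers and $3^K$ distances. These numbers are polynomial in $1/\delta$ when $|\cO|=O(\log(1/\delta))$. If each $b_J$ is computed to within $\varepsilon$, the same proof adds $3\varepsilon$ to the bound. In Hadamard spaces, barycenters can be approximated using geodesics alone \cite{Stu,Bac}.

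\section{Examples of applications}
\subsection{Products and tree spaces}
Let $M$ be an $\ell_2$-product of $D$ Hadamard spaces. Let $X$ have independent coordinates $X^j$, with parameters $V_j$ and $\lambda_j$. Then
\[
h_y(X)=\sum_{j=1}^D\frac{d(m^j,y^j)}{d(m,y)}\,h_{y^j}(X^j),
\]
so $V=\sum_jV_j$ and $\lambda=\max_j\lambda_j$. If all $V_j\le1$, the error is of order at most $\sqrt{(D+K)/N}$, whereas the earlier general bound is $\sqrt{DK/N}$.

Corollary~\ref{cor:bar} also applies to the space of phylogenetic trees \cite{BHV}, with a constant that does not depend on the number of leaves.

\subsection{Curvature bounded from above}
A closed ball of radius less than $\pi/4$ in a complete CAT(1) space satisfies the convexity condition of Section~\ref{sec:setting}, with $\kappa$ depending only on the radius \cite{Oh}. Theorem~\ref{thm:main} applies to barycenters in any separable such ball, with $\alpha=\kappa$.

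\subsection{Dependent data in Banach spaces}
Let $E$ be a separable Banach space such that $\frac12\|\cdot\|^2$ is $\kappa$-convex on the dual $E^*$. Hilbert spaces have $\kappa=1$. Suppose that, conditionally on the past, $\xi_i$ has mean $\mu$, and that
\[
P_i\|\xi-\mu\|^p\le L^p,\qquad \sup_{\|y\|\le1}P_i|\langle y,\xi-\mu\rangle|^p\le\sigma^p .
\]
Let $\hat\mu$ minimize $x\mapsto\sup_{\|y\|\le1}\MOM(\langle y,\xi-x\rangle)$ up to $\varepsilon$. Estimators of this type were studied for i.i.d.\ data in \cite{LM2}.

Suppose that $|\cO|\le K/4$. Apply Section~\ref{sec:key} with $M=E^*$, $m=0$, $\rho=1$ and $\ell_y(\xi)=-\langle y,\xi-\mu\rangle$. On $\Omega(K)$, Lemma~\ref{lem:majority} bounds the criterion at $\mu$ by $16r_K$. For $\|y\|\le1$,
\[
\langle y,\hat\mu-\mu\rangle=\MOM(\langle y,\xi-\mu\rangle)+\MOM(\langle-y,\xi-\hat\mu\rangle)\le32r_K+\varepsilon .
\]
So $\|\hat\mu-\mu\|\le32r_K+\varepsilon$ with probability at least $1-3e^{-K/16}$. For fixed $\kappa$, the bound of \cite{WCMR} under this dependence is of order $L(K/N)^{1-1/p}$, with $K\asymp\log(1/\delta)$. Here $L$ is replaced by $\sigma+L/\sqrt K$, and outliers are allowed.

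\section{Learning without strong convexity}
Bounds on distances give bounds on the excess risk through iterative localization \cite{FKT,ALT}.

\begin{Theorem}\label{thm:convex}
Let $M$ be a separable Hadamard space of diameter at most $R$. Let the data be i.i.d.\ with law $P$, without outliers. Suppose that $y\mapsto\ell_y(\xi)$ is convex and $\Lambda(\xi)$-Lipschitz, that $F(y)=P\ell_y$ is finite, and that
\[
P\Lambda^2\le L^2,\qquad \Var_P(\ell_x-\ell_y)\le\sigma^2d^2(x,y)\quad\text{for all }x,y\in M .
\]
Let $N$ exceed an absolute constant and let $1\le\log(1/\delta)\le\sqrt N$. There is an estimator $\hat x$, depending on $R,L,\sigma,\delta$, such that with probability at least $1-\delta$,
\[
F(\hat x)-\inf_MF\le CR\,\frac{L+\sigma\sqrt{\log(1/\delta)}}{\sqrt N}.
\]
\end{Theorem}
\begin{proof}
Put $u=\log(1/\delta)$, $r=(L+\sigma\sqrt u)/\sqrt N$ and $T=\lceil\frac14\log_2N\rceil$. For $j\in[T]$, let $N_j=\lfloor N/2^j\rfloor$ and $\alpha_j=8^jr/R$. Let $K_j$ be the least odd integer not below $16(u+j+2)$. The conditions on $N$ and $u$ ensure that $K_j\le N_j$.

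Start from any $x_0\in M$. At stage $j$, use $N_j$ fresh observations and the $\alpha_j$-convex loss
\[
\ell_y+\frac{\alpha_j}2d^2(y,x_{j-1}).
\]
Let $m_j$ minimize its expectation given $x_{j-1}$. Let $x_j$ be its minmax MOM estimator, with $K_j$ blocks and tolerance $r^2/\alpha_j$. The output is $\hat x=x_T$.

The function $F$ is $L$-Lipschitz. By \eqref{eq:growth}, $F(x_{j-1})\ge F(m_j)+\alpha_jd^2(m_j,x_{j-1})$, so $d(m_j,x_{j-1})\le L/\alpha_j$. The penalty is therefore $2L$-Lipschitz on $B(m_j,L/\alpha_j)$, and Assumption~\ref{ass:total} holds with $3L$. Given $x_{j-1}$, the penalty is not random, so Assumption~\ref{ass:dir} holds with $\sigma$ by dominated convergence.

Apply Theorem~\ref{thm:main} conditionally on the earlier stages, and use \eqref{eq:rK2}. Except with probability at most $\sum_j3e^{-(u+j+2)}\le\delta$,
\[
d(x_j,m_j)\le C2^jr/\alpha_j=CR4^{-j}\qquad\text{for all }j\in[T].
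\]
Let $m_0$ be any point of $M$, so that $d(x_0,m_0)\le R$. By the definition of $m_j$,
\[
F(m_j)-F(m_{j-1})\le\frac{\alpha_j}2d^2(m_{j-1},x_{j-1})\le CrR\,2^{-j}.
\]
Moreover, $F(x_T)-F(m_T)\le CLR4^{-T}\le CrR$. Sum these inequalities and take the infimum of $F(m_0)$.
\end{proof}

\section{Minimax optimality and limits of earlier methods}\label{sec:opt}
\subsection{Optimality of Corollary~\ref{cor:bar}}
The term $\sqrt{V/N}$ is the classical minimax rate for a Gaussian mean with covariance $\lambda I_D$, where $V=\lambda D$. The usual two-point argument shows that the other term is needed in every unbounded Hadamard space.

\begin{Proposition}
Let $M$ be an unbounded Hadamard space. Let $\lambda>0$, $\delta\in[e^{-N},1/2]$ and $o\in\{0,\dots,N\}$. For every estimator, there are a law with total variance at most $\lambda$ and an adversary replacing at most $o$ points, such that the error is at least $\frac14\sqrt{\lambda(\log(1/\delta)+o)/N}$ with probability at least $\delta$.
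\end{Proposition}
\begin{proof}
Put $w=\max(\log(1/\delta),o)/(2N)\le1/2$ and choose $a,b$ with $d(a,b)=\sqrt{\lambda/w}$. Let $Q_0$ be the point mass at $a$. Let $Q_1$ give mass $1-w$ to $a$ and mass $w$ to $b$. Both have variance at most $\lambda$, and their barycenters are $\sqrt{\lambda w}$ apart.

The adversary replaces up to $o$ copies of $b$ by $a$. Under $Q_1$, the sample $(a,\dots,a)$ is then observed with probability $\bP(\mathrm{Bin}(N,w)\le o)$. If $w=o/(2N)$, this is at least $1/2$ by Markov's inequality. Otherwise it is at least $(1-w)^N\ge e^{-2wN}=\delta$. Under $Q_0$ this sample is always observed. The estimate computed from it is at least $\sqrt{\lambda w}/2$ from one of the two barycenters.
\end{proof}

\subsection{Barycenters of blocks can be biased}
The next result applies to every estimator with values in the closed convex hull of the $K$ block barycenters, such as their geometric median.

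\begin{Proposition}
Let $n\ge700$ and $D\ge384K$. There is a law on a product of $D$ trees, with $V=D$ and $\lambda=1$, that has the following property. For a clean i.i.d.\ sample, with probability at least $1/2$, the closed convex hull of the block barycenters is at distance at least $\frac18\sqrt{VK/N}$ from $m$.
\end{Proposition}
For this law, Theorem~\ref{thm:main} with a small tolerance gives the bound $C\sqrt{V/N}$.
\begin{proof}
Each factor is a tripod, made of three half-lines glued at $0$. The coordinates of $X$ are independent. Each is at distance $1$ from $0$, on leg $1$, $2$ or $3$ with probability $1/2$, $1/4$ or $1/4$.

Let $s_a(x)$ equal $d(x,0)$ on leg $a$ and $-d(x,0)$ elsewhere. If $y$ is at distance $t$ from $0$ on leg $a$, then
\[
d^2(y,x)-d^2(0,x)=t^2-2ts_a(x).
\]
For a law $Q$ on the tripod, at most one of the numbers $Qs_a$ is positive. If one is, the barycenter lies on that leg at distance $Qs_a$. Otherwise it is $0$. Our law has $Ps_1=0$ and $Ps_2=Ps_3=-1/2$. Hence $m=(0,\dots,0)$, $V=D$ and $\lambda=1$.

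Fix a block and a coordinate, and let $S_a$ be the block average of $s_a$. At that coordinate of the block barycenter, $s_1$ equals
\[
W=(S_1)_+-(S_2)_+-(S_3)_+ .
\]
The variable $S_1$ is an average of $n$ fair signs. By H\"older's inequality,
\[
\E(S_1)_+=\tfrac12\E|S_1|\ge\frac{(\E S_1^2)^{3/2}}{2(\E S_1^4)^{1/2}}\ge\frac1{2\sqrt{3n}}.
\]
For $a=2,3$, the inequality $x_+\le(x+1/2)^2/2$ gives $\E(S_a)_+\le1/(2n)$. Since $n\ge700$, we get $\E W\ge1/(4\sqrt n)$. Also $\E W^2\le\sum_a\Var(S_a)\le3/n$.

The function $\psi(y)=D^{-1/2}\sum_js_1(y^j)$ is concave and $1$-Lipschitz, and $\psi(m)=0$. At a block barycenter, it has mean at least $\frac14\sqrt{D/n}$ and variance at most $3/n$. By Chebyshev's inequality, the closed convex set $\{\psi\ge\frac18\sqrt{D/n}\}$ contains all $K$ barycenters, except with probability at most $192K/D\le1/2$. Its distance from $m$ is at least $\frac18\sqrt{D/n}\ge\frac18\sqrt{VK/N}$.
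\end{proof}

\subsection{The centered process can be large on every block}
Lemma~\ref{lem:key} bounds the gains without centering them. The following example, a metric analogue of the failure of uniform convergence in \cite{SSSS}, shows that its centered version is false.

\begin{Proposition}
For every $N$, there is a law on a two-dimensional Hadamard space, with $V=1$, that has the following property. For every clean sample and every $t>0$, some $y$ with $d(m,y)=t$ satisfies $(P_{B_k}-P)(\ell_m-\ell_y)\ge t/2$ for all $k\in[K]$.
\end{Proposition}
\begin{proof}
Let $U$ be a set with $2N$ elements. Form the bipartite graph $\Gamma$ whose vertices are the elements of $U$ and its nonempty subsets. Join $u$ to $S$ by an edge of length $\pi/2$ when $u\in S$. Put $c(\theta,\theta')=\cos\min(\pi,d_\Gamma(\theta,\theta'))$.

Let $M$ be the Euclidean cone over $\Gamma$, with apex $m$ and
\[
d^2((t,\theta),(t',\theta'))=t^2+t'^2-2tt'c(\theta,\theta').
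\]
Every cycle of $\Gamma$ has length at least $2\pi$, so $\Gamma$ is CAT(1). By Berestovskii's theorem \cite[II.3.14]{BH}, the cone over a CAT(1) space is CAT(0). Thus $M$ is a Hadamard space.

Let $X=(1,u)$ with $u$ uniform on $U$. For $y=(t,\theta)$, we have $(\ell_m-\ell_y)(X)=t\,c(\theta,u)-t^2/2$. Suppose that $\theta$ lies on the edge from $S$ to $u_0$, at distance $a$ from $S$. Then $c(\theta,u_0)=\sin a$, and $c(\theta,u)\le-\sin a$ for $u\ne u_0$. So $\E\,c(\theta,u)\le0$ for every $\theta$. Hence $m$ is the barycenter and $V=1$.

Now take $\theta$ to be the vertex $S$ consisting of the observed values of $u$. Then $c(\theta,u)=0$ for $u\in S$, and $c(\theta,u)=-1$ for $u\notin S$. Every block average of $c(\theta,\cdot)$ is $0$, whereas its expectation is at most $-1/2$.
\end{proof}

\end{document}
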